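\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\mc[1]{{\mathcal{#1}}}
\newcommand\Lie[1]{{\mathfrak{#1}}}
\newcommand\group[1]{{\mathrm{#1}}}
\newcommand\nC{\Lie{n}_{\mc{C}}}
\newcommand\Hess{{\rm Hess}_{\mc{R}}(H)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}

\begin{document}

\title[Multicontact vector fields on Hessenberg manifolds]
{Multicontact vector fields on Hessenberg manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The subject of this note is the Lie algebra of multicontact vector fields on a
Hessenberg manifold. Let G be a real simple Lie group with Lie algebra $\Lie{g}$,
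and let P be a minimal parabolic subgroup. A set $\mc{R}$ of positive restricted
roots of Hessenberg type determines a submanifold $\Hess$ of G/P. Its complement
$\mc{C}$ determines an ideal $\nC$ of the nilpotent Iwasawa algebra $\Lie{n}$,
whose normalizer in $\Lie{g}$ we call $\Lie{q}$. Under suitable hypotheses on
$\mc{R}$, A.~Ottazzi \cite{O1}, \cite{O2} showed that the multicontact vector
fields on $\Hess$ form a Lie algebra isomorphic to $\Lie{q}/\nC$. We give a short
proof of this theorem. The proof needs less than the original hypotheses: it is
enough that the real rank be at least two and that each root in $\mc{C}$ involve
at least three simple roots.

Statements of this kind descend from Liouville's theorem on conformal maps. For
G/P itself, K.~Yamaguchi \cite{Y} determined the infinitesimal automorphisms by
combining the prolongation theory of N.~Tanaka \cite{T} with B.~Kostant's
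computation of $H^1(\Lie{n},\Lie{g})$. M.~Cowling, F.~De~Mari, A.~Kor\'anyi and
H.~M.~Reimann \cite{CDKR} introduced multicontact mappings and treated G/P by a
direct study of the differential equations. Ottazzi's proof is built on their
theorem. It projects a vector field to several smaller boundaries, applies
\cite{CDKR} to each, describes $\Lie{q}$ by means of roots, and then matches the
resulting solutions on the overlaps. Later work on more general stratified groups
addresses finite dimensionality \cite{DO}, or the case where the first stratum
is irreducible \cite{Kr}. We know of no other proof of Ottazzi's theorem.

Our argument uses none of these steps. Bracketing with a multicontact field $F$
gives, inductively, a cocycle on $\Lie{n}$, and we regard it as taking values in
the whole of $\Lie{g}/\nC$. An exact sequence and a count of simple roots show
that it is the coboundary of some $E\in\Lie{g}$. Since the cocycle vanishes on
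$\nC$, the element $E$ normalizes $\nC$, and $F$ is the field induced by $E$.

The induction by cocycles is the method of Tanaka and Yamaguchi, and the first
case of Proposition~\ref{poly} is a homogeneity argument from \cite{CDKR}.
Combining Kostant's theorem with exact sequences of $\Lie{n}$-modules is also an
old device, see \cite{LL}. What we add is the choice of the module $\Lie{g}/\nC$
and the vanishing result for it, Proposition~\ref{vanish}. Apart from basic Lie
theory, the only result we use without proof is Kostant's theorem, in degrees at
most two.

Section~\ref{prelim} fixes the notation, and Section~\ref{hess} describes the
manifolds and states the theorem. The proof is in Section~\ref{main}, and
Section~\ref{examples} comments on the hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Restricted roots}
We refer to \cite{B} and \cite{Kn} for the following facts. Let $\Lie{g}$ be a
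real simple Lie algebra of real rank at least two, with Cartan subspace $\Lie{a}$,
restricted roots $\Sigma$, positive roots $\Sigma_+$ and simple roots $\Delta$.
Then
$$
\Lie{g}=\overline{\Lie{n}}\oplus\Lie{g}_0\oplus\Lie{n},\qquad
\Lie{g}_0=\Lie{m}\oplus\Lie{a},\qquad
\Lie{n}=\bigoplus_{\alpha\in\Sigma_+}\Lie{g}_\alpha,\qquad
\overline{\Lie{n}}=\bigoplus_{\alpha\in\Sigma_+}\Lie{g}_{-\alpha},
$$
and the spaces $\Lie{g}_\delta$, $\delta\in\Delta$, generate $\Lie{n}$. Put
$\group{G}=\Int(\Lie{g})$, $\group{N}=\exp\Lie{n}$ and
$\group{P}=\group{MA}\overline{\group{N}}$. The map $n\mapsto n\group{P}$
identifies N with an open dense subset of G/P.

The \emph{coordinates} of $\lambda\in\Lie{a}^*$ are its coefficients in the basis
$\Delta$. Their sum is the height $\hgt\lambda$, and the \emph{support} of
$\lambda$ is the set of simple roots with nonzero coefficient. We write
$\lambda\preceq\mu$ if no coordinate of $\lambda-\mu$ is positive. The Dynkin
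diagram of $\Sigma$ is a tree, and the support of a root is connected in it.

\subsection{Cohomology of $\Lie{n}$}
Let $V$ be a finite dimensional $(\Lie{a}\oplus\Lie{n})$-module that is the sum
of its $\Lie{a}$-weight spaces $V_\lambda$. The cohomology $H^k(\Lie{n},V)$ is
then the sum of its weight spaces $H^k(\Lie{n},V)_\lambda$, and long exact
sequences may be taken one weight at a time. Recall that $H^0(\Lie{n},V)$
consists of the vectors killed by $\Lie{n}$. The equality
$H^1(\Lie{n},V)_\lambda=0$ means that each linear map $c:\Lie{n}\to V$ with
$$
c([X,Y])=X\cdot c(Y)-Y\cdot c(X),\qquad
c(\Lie{g}_\alpha)\subseteq V_{\alpha+\lambda},
$$
has the form $c(X)=X\cdot v$ for some $v\in V_\lambda$.

We use the following part of \cite[Theorem 5.14]{Ko}; see also
\cite[Theorem 3.2.3]{V}.

\begin{theorem}[Kostant]\label{kostant}
Let $\Lie{l}\oplus\Lie{u}$ be the Levi decomposition of a standard parabolic
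subalgebra of a complex semisimple Lie algebra, and let $\rho$ be half the sum of
the positive roots. If $V$ is the finite dimensional irreducible module of highest
weight $\Lambda$, then $H^k(\Lie{u},V)$ is a sum of irreducible $\Lie{l}$-modules
whose highest weights have the form $w(\Lambda+\rho)-\rho$, with $w$ a Weyl group
element of length $k$.
\end{theorem}

\begin{lemma}\label{weights}
{\rm (i)} Each weight of $H^k(\Lie{n},\R)$ has at most $k$ nonzero coordinates.

{\rm (ii)} If $k\leq1$, each weight of $H^k(\Lie{n},\Lie{g})$ has a positive
coordinate.
\end{lemma}

\begin{proof}
Complexify, and choose a Cartan subalgebra of $\Lie{g}^c$ containing $\Lie{a}$
and an ordering compatible with $\Sigma_+$. Each simple root of $\Lie{g}^c$ then
restricts on $\Lie{a}$ to zero or to an element of $\Delta$. Apply
Theorem~\ref{kostant} with $\Lie{l}=\Lie{g}_0^c$ and $\Lie{u}=\Lie{n}^c$. If $w$
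is a product of $k$ simple reflections, then $w(\Lambda+\rho)-\rho$ differs from
$\Lambda$ by a combination of the corresponding simple roots. As $\Lie{a}$ is
central in $\Lie{l}$, it follows that each $\Lie{a}$-weight of
$H^k(\Lie{n}^c,V)$ differs from $\Lambda|_{\Lie{a}}$ in at most $k$ coordinates.

Taking $V=\C$ gives (i). For (ii), let $V$ be a simple ideal of $\Lie{g}^c$.
Either $V=\Lie{g}^c$, or $\Lie{g}^c$ is the sum of $V$ and its conjugate. In both
cases every restricted root is an $\Lie{a}$-weight of $V$, so
$\delta\preceq\Lambda|_{\Lie{a}}$ for all $\delta\in\Delta$. Thus all coordinates
of $\Lambda|_{\Lie{a}}$ are positive, and there are at least two of them.
\end{proof}

\section{Hessenberg manifolds}\label{hess}

\subsection{The local model}
We recall the definitions from \cite{DP} and \cite{O1}. A set
$\mc{R}\subseteq\Sigma_+$ is of \emph{Hessenberg type} if $\alpha\in\mc{R}$ and
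$\beta,\alpha-\beta\in\Sigma_+$ imply $\alpha-\beta\in\mc{R}$. Put
$$
\mc{C}=\Sigma_+\setminus\mc{R},\qquad
\nC=\bigoplus_{\gamma\in\mc{C}}\Lie{g}_\gamma,\qquad
\Lie{q}=\{E\in\Lie{g}:[E,\nC]\subseteq\nC\}.
$$
The Hessenberg condition says that $\nC$ is an ideal of $\Lie{n}$, so that
$\Lie{q}\supseteq\Lie{g}_0\oplus\Lie{n}$. For regular $H\in\Lie{a}$, the
Hessenberg manifold is
$$
\Hess=\Bigl\{g\group{P}:\Ad(g^{-1})H\in
\overline{\Lie{n}}\oplus\Lie{g}_0\oplus
\bigoplus_{\alpha\in\mc{R}}\Lie{g}_\alpha\Bigr\}.
$$
Choose bases $X_{\alpha,i}$ of the positive root spaces, and let $x_{\alpha,i}$
be the resulting exponential coordinates on N. The equations of
$\group{N}\cap\Hess$ have the form $\gamma(H)x_{\gamma,i}=p_{\gamma,i}$ for
$\gamma\in\mc{C}$, where $p_{\gamma,i}$ is a polynomial in the coordinates of
lower height. Hence $\group{N}\cap\Hess$ is a graph over the coordinates
$x_{\alpha,i}$, $\alpha\in\mc{R}$. These are exponential coordinates on the group
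$$
\group{S}=\group{N}/\exp\nC,
$$
so the quotient map $\pi:\group{N}\to\group{S}$ restricts to a diffeomorphism of
$\group{N}\cap\Hess$ onto S, for every regular $H$.

We view $X\in\Lie{n}$ as a left-invariant vector field on N, and write
$\overline{X}=\pi_*X$ for the left-invariant field on S obtained by deleting its
$\mc{C}$-components. For $\delta\in\Delta\cap\mc{R}$, let
$\overline{\Lie{g}}_\delta$ be the sub-bundle of $T\group{S}$ spanned by the
$\overline{X}_{\delta,i}$. The multicontact structure of $\Hess$ is, by
definition, the one transported from these bundles. A smooth vector field $F$ on
an open set $\mc{U}\subseteq\group{S}$ is \emph{multicontact} if its local flow
preserves each of them, that is, if
\begin{equation}\label{mc}
[F,\overline{X}]\text{ is a section of }\overline{\Lie{g}}_\delta
\qquad\text{for all }\delta\in\Delta\cap\mc{R},\ X\in\Lie{g}_\delta.
\end{equation}
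These fields form a Lie algebra $MC(\mc{U})$. As in \cite{O1}, the problem is
local, and the multicontact algebra of $\Hess$ means $MC(\mc{U})$, with $\mc{U}$
nonempty and connected.

\subsection{Shadows}
A root $\mu\in\mc{R}$ is \emph{maximal} if $\mu+\alpha\notin\mc{R}$ for all
$\alpha\in\Sigma_+$, and its \emph{shadow} is then
$\mc{S}_\mu=\{\alpha\in\mc{R}:\alpha\preceq\mu\}$. The shadows cover $\mc{R}$.
One says that $\mc{R}$ is a \emph{single dark zone} if they cannot be divided
into two nonempty families with disjoint unions. Here is the main theorem of
\cite{O1}, with the standing assumptions of its section ``Iwasawa sub-models''
written out.

\begin{theorem}[Ottazzi]\label{ott}
Suppose that $\Lie{g}$ has real rank greater than two, and that the Hessenberg
set $\mc{R}$ contains $\Delta$ and is a single dark zone. Suppose also that, for
each maximal root $\mu$,
\begin{itemize}
\item[(I)] $\bigoplus_{\alpha\in\mc{S}_\mu}\Lie{g}_\alpha$ is a subalgebra of
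$\Lie{n}$;
\item[(II)] $\mc{S}_\mu$ contains two or more simple roots.
\end{itemize}
Then, for every regular $H\in\Lie{a}$, the multicontact algebra of $\Hess$ is
isomorphic to $\Lie{q}/\nC$.
\end{theorem}

We shall prove the following statement, which implies Theorem~\ref{ott} by the
lemma after it.

\begin{theorem}\label{thm}
Suppose that $\Lie{g}$ has real rank at least two, and that $\mc{R}$ is a
Hessenberg set such that
\begin{equation}\label{three}
\text{the support of each root in $\mc{C}$ has at least three elements.}
\end{equation}
Then $MC(\mc{U})\cong\Lie{q}/\nC$ for every nonempty connected open set
$\mc{U}\subseteq\group{S}$.
\end{theorem}

\begin{lemma}
The hypotheses of Theorem~\ref{ott} imply \eqref{three}.
\end{lemma}

\begin{proof}
A positive root whose support has at most two elements is a combination of two
adjacent simple roots $\delta$ and $\varepsilon$. Some shadow contains both
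$\delta$ and $\varepsilon$. Otherwise, on deleting the edge between them from the
Dynkin tree, the support of each maximal root would lie in one of the two
remaining pieces. Both pieces would occur, because $\Delta\subseteq\mc{R}$, and
$\mc{R}$ would not be a single dark zone. By (I), this shadow contains all the
weights of the subalgebra generated by $\Lie{g}_\delta$ and
$\Lie{g}_\varepsilon$, that is, all positive roots supported in
$\{\delta,\varepsilon\}$.
\end{proof}

The introduction of \cite{O1} phrases the standing assumption by asking that
$\mc{R}$ contain the roots of height one and two. The lemma holds in that form
too, since a shadow containing $\delta+\varepsilon$ contains $\delta$ and
$\varepsilon$.

\section{Multicontact vector fields}\label{main}

Throughout this section we assume \eqref{three}. In particular
$\Delta\subseteq\mc{R}$.

\subsection{A vanishing result}
The quotient $\Lie{g}/\nC$ is a module for $\Lie{a}\oplus\Lie{n}$, though in
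general not for $\Lie{g}$.

\begin{prop}\label{vanish}
If $\lambda\preceq0$, then $H^k(\Lie{n},\Lie{g}/\nC)_\lambda=0$ for $k=0,1$.
\end{prop}

\begin{proof}
Consider the exact sequence
$$
H^k(\Lie{n},\Lie{g})_\lambda\longrightarrow
H^k(\Lie{n},\Lie{g}/\nC)_\lambda\longrightarrow
H^{k+1}(\Lie{n},\nC)_\lambda.
$$
The first term is zero by Lemma~\ref{weights}(ii). Filter $\nC$ by height. The
successive quotients are sums of spaces $\Lie{g}_\gamma$, $\gamma\in\mc{C}$, on
which $\Lie{n}$ acts trivially. So the last term is zero as soon as
$H^{k+1}(\Lie{n},\R)_{\lambda-\gamma}=0$ for all $\gamma\in\mc{C}$. This holds by
Lemma~\ref{weights}(i), because $\lambda-\gamma$ has at least three negative
coordinates and $k+1\leq2$.
\end{proof}

\subsection{The fields induced by the normalizer}
The action of G on G/P gives a homomorphism $\tau$ from $\Lie{g}$ to the vector
fields on the open set N, namely
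$$
\tau(E)f(x)=\frac{d}{dt}f(\exp(-tE)\cdot x)\Big|_{t=0}.
$$
The next proposition is the easy half of the theorem. It is in \cite{O1}, and we
include a proof.

\begin{prop}\label{embed}
For $E\in\Lie{q}$, the field $\tau(E)$ projects to a field
$\nu(E)\in MC(\group{S})$. The map $\nu$ is a homomorphism with kernel $\nC$, and
$\nu(\Lie{n})$ is the space of right-invariant fields on $\group{S}$.
\end{prop}

\begin{proof}
The fields in $\tau(\Lie{n})$ are the right-invariant fields on N. Those in
$\tau(\nC)$ span the tangent spaces of the fibres of $\pi$, which are connected.
If $E\in\Lie{q}$, $Y\in\nC$ and $f\in C^\infty(\group{S})$, then
$$
\tau(Y)\tau(E)(f\circ\pi)=\tau([Y,E])(f\circ\pi)+\tau(E)\tau(Y)(f\circ\pi)=0.
$$
Thus $\tau(E)(f\circ\pi)$ is constant on the fibres, and $\tau(E)$ projects to a
field $\nu(E)$. Clearly $\nu$ is a homomorphism, it maps $\Lie{n}$ onto the
right-invariant fields, and $\Lie{n}\cap\ker\nu=\nC$.

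For simple $\delta$, the space
$\overline{\Lie{n}}\oplus\Lie{g}_0\oplus\Lie{g}_\delta$ is $\Ad\group{P}$-stable.
It therefore defines a G-invariant sub-bundle of $T(\group{G}/\group{P})$, which
over N is spanned by the $X_{\delta,i}$. Hence $[\tau(E),X]$ is a section of this
bundle for $X\in\Lie{g}_\delta$, and applying $\pi_*$ gives \eqref{mc} for
$\nu(E)$.

Finally, suppose that the submodule $\ker\nu/\nC$ of $\Lie{g}/\nC$ is nonzero. A
weight vector of greatest height in it is killed by $\Lie{n}$. By
Proposition~\ref{vanish} with $k=0$, its weight is a positive root. This
contradicts $\Lie{n}\cap\ker\nu=\nC$.
\end{proof}

\subsection{The converse}
The group A acts on N by conjugation, so that
$$
\nu(H)=-\sum_{\alpha\in\mc{R}}\sum_i\alpha(H)\,x_{\alpha,i}
\frac{\partial}{\partial x_{\alpha,i}},\qquad H\in\Lie{a}.
$$
We say that a function $f$, or a field $F$, has \emph{weight} $\lambda$ if
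$\nu(H)f=\lambda(H)f$, or $[\nu(H),F]=\lambda(H)F$, for all $H\in\Lie{a}$.
Weights add under products and brackets. The coordinate $x_{\alpha,i}$ has weight
$-\alpha$, so a nonzero polynomial of weight $\lambda$ exists only if
$\lambda\preceq0$. The fields $\partial/\partial x_{\alpha,i}$,
$\overline{X}_{\alpha,i}$ and $\nu(X_{\alpha,i})$ have weight $\alpha$. By the
Campbell--Hausdorff formula, left- and right-invariant fields are polynomial, and
the matrix expressing the frame $\overline{X}_{\alpha,i}$, $\alpha\in\mc{R}$, in
the coordinate frame is unitriangular. So a polynomial field has polynomial
coefficients in this frame as well.

\begin{prop}\label{poly}
A polynomial multicontact field $F$ of weight $\lambda$ belongs to
$\nu(\Lie{q})$.
\end{prop}

\begin{proof}
Suppose first that $\lambda\not\preceq0$. For $\delta\in\Delta$ and
$X\in\Lie{g}_\delta$, condition \eqref{mc} gives
$[F,\overline{X}]=\sum_if_i\overline{X}_{\delta,i}$. The $f_i$ are polynomials of
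weight $\lambda$, hence zero. Since the $\Lie{g}_\delta$ generate $\Lie{n}$, the
field $F$ commutes with all left-invariant fields. It is therefore
right-invariant, and lies in $\nu(\Lie{n})$.

For $\lambda\preceq0$ we use induction on $-\hgt\lambda$. If
$X\in\Lie{g}_\alpha$ with $\alpha\in\Sigma_+$, then $[\nu(X),F]$ is a polynomial
multicontact field of weight $\lambda+\alpha$. It belongs to $\nu(\Lie{q})$, by
the first case or by induction. Identifying $\nu(\Lie{q})$ with $\Lie{q}/\nC$, we
obtain a linear map
$$
c:\Lie{n}\longrightarrow\Lie{q}/\nC\subseteq\Lie{g}/\nC,\qquad
c(X)=[\nu(X),F].
$$
By the Jacobi identity, $c$ is a cocycle of weight $\lambda$. By
Proposition~\ref{vanish} there is an element $E\in\Lie{g}$ of weight $\lambda$
such that
$$
c(X)=[X,E]+\nC\qquad\text{for all }X\in\Lie{n}.
$$
If $X\in\nC$, then $\nu(X)=0$, so $c(X)=0$ and $[X,E]\in\nC$. In other words,
$E\in\Lie{q}$. Now $F-\nu(E)$ commutes with $\nu(\Lie{n})$, so it is
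left-invariant. It has weight $\lambda\preceq0$, whereas the left-invariant
fields are spanned by fields with weights in $\mc{R}$. Hence $F=\nu(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $F$ be multicontact near the identity of S. Only finitely many monomial
fields have any given weight, so the Taylor series of $F$ at the identity is a
formal sum $\sum_\lambda F_\lambda$ of polynomial fields of distinct weights.
Condition \eqref{mc} says that $[F,\overline{X}_{\delta,i}]$ has no component
along $\overline{X}_{\alpha,j}$ for $\alpha\neq\delta$. This passes to the Taylor
series and, since the frame consists of weight vectors, to each $F_\lambda$. By
Proposition~\ref{poly}, all the $F_\lambda$ lie in the finite dimensional space
$\nu(\Lie{q})$, so only finitely many are nonzero.

This shows two things. The space $\mc{P}$ of polynomial multicontact fields is
contained in $\nu(\Lie{q})$, so the degrees of its elements are bounded by some
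$d$. Moreover, the Taylor series at the identity of any multicontact field
belongs to $\mc{P}$.

Left translations are polynomial and preserve the bundles
$\overline{\Lie{g}}_\delta$, so they preserve $\mc{P}$. Therefore any
$F\in MC(\mc{U})$ agrees to infinite order with an element of $\mc{P}$ at each
point of $\mc{U}$. All partial derivatives of $F$ of order $d+1$ thus vanish on
$\mc{U}$. As $\mc{U}$ is connected, $F$ is polynomial, and so it is the
restriction of a unique element of $\mc{P}$. Taking $\mc{U}=\group{S}$ gives
$\mc{P}=\nu(\Lie{q})$. By Proposition~\ref{embed}, the map
$E\mapsto\nu(E)|_{\mc{U}}$ induces an isomorphism of $\Lie{q}/\nC$ onto
$MC(\mc{U})$.
\end{proof}

\section{Remarks on the hypotheses}\label{examples}

When $\mc{C}$ is empty, Theorem~\ref{thm} is the infinitesimal rigidity theorem
of \cite{CDKR} for smooth fields, and our proof is essentially Yamaguchi's.
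Theorem~\ref{thm} also covers cases where (I) fails. In the types $A$, $D$ and
$E$, condition \eqref{three} just says that $\mc{R}$ contains the roots of height
one and two. For instance, in type $D_4$ let $\mc{C}$ consist of the highest root
alone. Then \eqref{three} holds, but $\mc{R}$ is one shadow and does not span a
subalgebra.

The number three in \eqref{three} cannot be replaced by two. In the
counter-example of \cite{O1}, $\Lie{g}=\Lie{sp}(2,\R)$ and $\mc{C}$ consists of
the highest root, whose support has two elements. There S is the Heisenberg group
and $MC(\group{S})\cong\Lie{sl}(3,\R)$ has dimension $8$, while $\Lie{q}/\nC$ has
dimension $6$.

\end{document}
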